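\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[breaklinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{utheorem}{Theorem}
\renewcommand{\theutheorem}{\Alph{utheorem}}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\rk}{rank}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hull}{\mathbb{I}}
\newcommand{\ang}[1]{\langle #1 \rangle}

\begin{document}
\title[Sign non-reversal tests and optimal test sets for interval hulls]
{One sign non-reversal test per entry for totally non-negative matrices,
and optimal test sets for their interval hulls}
\author{Claude}
\date{Autonomous unpublished manuscript}


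\begin{abstract}
Choudhury, Kannan and Khare characterized the matrices that are totally
positive of order $k$ ($TP_k$) by the sign non-reversal property of their
contiguous submatrices. For total non-negativity of order $k$ ($TN_k$),
their test and its later refinements use all submatrices of size at most
$k$. We show that for an $m \times n$ matrix of any rank, and for any
$k$, at most $mn$ submatrices suffice, each tested at a single vector.
None of these tests can be omitted.

We then determine how many matrices are needed to test an interval hull.
For $TN_k$ the answer is two, with no hypothesis on the hull, in place of
the known bound $2^{m+n-1}$. For sign regularity of order $k$ with an
arbitrary signature, three explicit matrices suffice. The test matrices
do not depend on $k$, and their location in the hull depends only on the
entries that are constant on it. Among tests of this kind, both numbers
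are best possible.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $k \geq 1$ be an integer. A real matrix is \textit{totally
non-negative of order $k$ ($TN_k$)} if it has no negative minor of size
at most $k$, and \textit{totally positive of order $k$ ($TP_k$)} if these
minors are all positive. We write $TN$ and $TP$ when this holds for every
$k$. More generally, a \textit{signature} is a sequence $\epsilon =
(\epsilon_1, \epsilon_2, \dots)$ of signs $\pm 1$, and a matrix is
\textit{sign regular of order $k$ with signature $\epsilon$
($SR_k(\epsilon)$)} if, for each $r \leq k$, its nonzero $r \times r$
minors have sign $\epsilon_r$. For the theory and uses of these classes,
see \cite{FJ,K68,Pinkus}.

Strict positivity is much easier to certify than non-negativity. By a
theorem of Fekete and Schoenberg (Theorem~\ref{Tfekete}), the $TP_k$
property can be read off from the \textit{contiguous} submatrices, those
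with consecutive rows and consecutive columns. Choudhury, Kannan and
Khare \cite[Theorem~A]{CKK} showed that a matrix is $TP_k$ exactly when
its contiguous square submatrices of size at most $k$ have the sign
non-reversal property of Gale and Nikaido~\cite{GN}. They reduced this to
one vector per submatrix together with a condition on the kernel, and
Choudhury~\cite{C22} removed the latter condition. For $TN_k$ matrices,
by contrast, the single-vector tests in \cite[Theorem~C]{CKK} and
\cite{C22} run over all $\sum_{r \leq k} \binom{m}{r} \binom{n}{r}$
square submatrices. The variation diminution test for sign regular
matrices in~\cite{CY} also uses every square submatrix.

Our first goal is to extend the economical test from $TP_k$ matrices to
all $TN_k$ matrices. Contiguous minors cannot do this: if one adds $1$ to
the $(4,1)$ entry of the $4 \times 4$ identity matrix, then all of them
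remain non-negative, although the matrix is not $TN_2$. The remedy is to
skip linearly dependent rows and columns.

\begin{defn}
Let $A \in \R^{m \times n}$ and $k \geq 1$.
\begin{enumerate}
\item Write $\ang{n} := \{1, \dots, n\}$, let $e_1, e_2, \dots$ be the
coordinate vectors, and let $A_{I \times J}$ be the submatrix with rows
$I$ and columns $J$, both in increasing order.

\item A matrix $H \in \R^{r \times r}$ has the \textit{sign non-reversal
property at} $x \in \R^r$ if $x_i (Hx)_i > 0$ for some $i$. Following
\cite{C22}, let $x^H := \adj(H) e_1$ be the first column of the adjugate
of $H$. (If $r=1$, then $x^H = 1$.)

\item Let $A^{ij}$ be the submatrix of $A$ with rows $\geq i$ and columns
$\geq j$. Suppose $A^{ij} \neq 0$, and set $\ell := \min \{ k, \rk A^{ij}
\}$. Scan the rows of $A^{ij}$ from the top, keeping each row that is not
in the span of the earlier ones, until $\ell$ rows are kept. In the
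matrix formed by these $\ell$ rows, scan the columns from the left in the
same way. What remains is an invertible $\ell \times \ell$ matrix
$H_{ij}$, the \textit{greedy submatrix} of $A$ at $(i,j)$.
\end{enumerate}
\end{defn}

\begin{utheorem}\label{TA}
Let $m,n \geq k \geq 1$ be integers. For $A \in \R^{m \times n}$, the
following are equivalent.
\begin{enumerate}
\item The matrix $A$ is $TN_k$.
\item Every invertible submatrix of $A$ of size at most $k$ has the sign
non-reversal property at every nonzero vector.
\item Each of the at most $mn$ greedy submatrices $H$ of $A$ has the sign
non-reversal property at the single vector $x^H$.
\end{enumerate}
No position $(i,j)$ can be omitted from~(3). Moreover, $A$ is $TP_k$ if
and only if, for all $(i,j)$, the contiguous square submatrix $H$ with
top left position $(i,j)$ and size $\min \{ k, m-i+1, n-j+1 \}$ has the
sign non-reversal property at $x^H$.
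\end{utheorem}

\begin{rem}
The last assertion recovers the single-vector test of~\cite{C22} with
fewer submatrices, and it is a rephrasing of a known determinantal
criterion (see \cite[Section~3.1]{FJ}). The new content of
Theorem~\ref{TA} is that minors may vanish. For $k = \min \{m,n\}$ there
are efficient tests by elimination, and Launois and Lenagan~\cite{LL}
found $mn$ minors that decide membership in a prescribed cell of $TN$
matrices. Theorem~\ref{TA} applies to every $k$, and needs no cell to be
prescribed.
\end{rem}

The ideas behind Theorem~\ref{TA} also apply to intervals. The
\textit{interval hull} $\hull(A,B)$ of $A, B \in \R^{m \times n}$
consists of all $C$ such that each $c_{ij}$ lies in the closed interval
with endpoints $a_{ij}, b_{ij}$. The hull is said to have a property if
all of its members do. Garloff~\cite{G82} proved that a square hull is
$TP$ if its two \textit{checkerboard vertices} are. These are the
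matrices that take upper and lower endpoints according to the parity of
$i+j$. In \cite[Theorem~B]{CKK} this was extended to rectangular hulls
and to $TP_k$. Garloff's conjecture that the same two matrices suffice
for nonsingular $TN$ matrices was proved by Adm and Garloff~\cite{AG13},
and nonsingularity was replaced by weaker conditions in~\cite{AAAG}. For
other signatures, see \cite{AG16} and the survey~\cite{GAA}. Without such
conditions the checkerboard vertices do not suffice, and the general test
that we know of uses up to $2^{m+n-1}$ vertices \cite[Theorem~D]{CKK};
see also \cite{G96}, and \cite{C23} for totally non-positive matrices.

We show that the checkerboard pattern can be repaired, by counting the
rank of each block of constant rows in place of its number of rows.

\begin{defn}\label{Dhull}
Let $A, B \in \R^{m \times n}$.
\begin{enumerate}
\item A position $(i,j)$ is \textit{free} if $a_{ij} \neq b_{ij}$, and
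\textit{fixed} otherwise. A row or column is free if it contains a free
position, and fixed otherwise. The \textit{pattern} $G$ of the hull is
the matrix with entry $a_{ij}$ at each fixed position, and independent
indeterminates at the free positions.

\item Set $M := (A+B)/2$. For $T \in [-1,1]^{m \times n}$, let $C_T \in
\hull(A,B)$ be given by
\[
(C_T)_{ij} := \frac{a_{ij} + b_{ij}}{2} + t_{ij} \frac{|a_{ij} -
b_{ij}|}{2}.
\]

\item Define $z \in \{ \pm 1 \}^m$ as follows. Put $z_i := 1$ on the
first free row and on all fixed rows. If $i < i'$ are consecutive free
rows, put
\[
z_{i'} := (-1)^{1+d} z_i, \qquad \text{where } d := \rk A_{\{ s \, : \,
i < s < i' \} \times \ang{n}}
\]
(so $d=0$ if $i' = i+1$). Define $z' \in \{ \pm 1 \}^n$ likewise from the
columns, and set $Z := (z_i z'_j)_{i,j}$.
\end{enumerate}
\end{defn}

Note that $Z$ depends only on $G$. If no row or column is fixed, then
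$C_Z$ and $C_{-Z}$ are the checkerboard vertices.

\begin{utheorem}\label{TB}
Let $A, B \in \R^{m \times n}$, let $k \geq 1$, and let $\epsilon$ be any
signature. Then $\hull(A,B)$ is $SR_k(\epsilon)$ if and only if the three
matrices $C_Z$, $C_{-Z}$ and $M$ are $SR_k(\epsilon)$.
\end{utheorem}

By Theorems~\ref{TA} and~\ref{TB}, one can decide whether a hull is
$TN_k$ with a number of arithmetic operations that is polynomial in $m$
and $n$, uniformly in $k$. For total non-negativity one can also dispense
with the midpoint, and so match the two-matrix test for $TP_k$ hulls.

\begin{utheorem}\label{TC}
For every $m \times n$ pattern $G$ there is a matrix $\sigma \in \{ \pm 1
\}^{m \times n}$, differing from $Z$ in at most one position, with the
following property. For all $k \geq 1$ and all $A,B$ with pattern $G$,
the hull $\hull(A,B)$ is $TN_k$ if and only if the two matrices
$C_\sigma$ and $C_{-\sigma}$ are $TN_k$.
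\end{utheorem}

The position in question is specified in Definition~\ref{Dexc}, in terms
of the vanishing minors of $G$.

\begin{rem}
Both corrections to the checkerboard pattern are needed, even without
zero rows or columns. Consider the hulls
\[
\begin{pmatrix} x&1&0\\ 1&1&1\\ 1&1&1\\ 0&1&y \end{pmatrix}, \quad
x,y \in [\tfrac32, 4], \qquad \qquad
\begin{pmatrix} 2&x&1&1\\ 1&1&1&1\\ 1&1&1&y\\ w&1&1&2 \end{pmatrix},
\quad x,y \in [1,2], \ w \in [0,1].
\]
A matrix in the first hull is $TN$ if and only if $xy \geq x+y$. This
holds at the checkerboard vertices and at the midpoint, but fails at
$C_{-Z}$, where $x=y=3/2$. In the second hull the matrices $C_{\pm Z}$
have $(x,y,w) = (1,1,0)$ and $(2,2,1)$, and both are $TN$. However, the
minor with rows $2,3,4$ and columns $1,2,4$ equals $-(y-1)(1-w)$. The
failure is detected by the midpoint, and also by changing the sign of $Z$
at $(4,1)$.
\end{rem}

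Our last result shows that these tests are optimal. Call a finite set
$\mathcal{T} \subset [-1,1]^{m \times n}$ a \textit{test set} for a
pattern $G$ and a signature $\epsilon$ if, for all $k$ and all $A,B$ with
pattern $G$, the hull is $SR_k(\epsilon)$ whenever the matrices $C_T$, $T
\in \mathcal{T}$, are. Thus $\{ Z, -Z, 0 \}$ is always a test set, and
$\{ \sigma, -\sigma \}$ is one for $\epsilon = (1,1,\dots)$.

\begin{utheorem}\label{TD}
\hfill
\begin{enumerate}
\item If $m \geq 2$, $n \geq 3$ and all positions are free, then every
test set for $\epsilon = (1,1,\dots)$ has at least two elements.
\item There is a $7 \times 6$ pattern for which every test set for
$\epsilon = (1,1,1,1,1,-1,\dots)$ has at least three elements.
\item Let $n \geq 3$. If $\mathcal{T}$ is a test set for $\epsilon =
(1,1,\dots)$ and for all $n \times n$ patterns at once, then
$|\mathcal{T}| \geq 2^{\lfloor n/3 \rfloor}$.
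\end{enumerate}
\end{utheorem}

By part~(3), a test which ignores the pattern, as does
\cite[Theorem~D]{CKK}, must have exponential size.

Several ingredients of the proofs are classical. Shrinking the spread of
a minor by a three-term identity goes back to Fekete~\cite{FP}, and was
used for $TN$ matrices by Cryer~\cite{Cryer}. The way in which rank
deficiency spreads to a corner of the matrix in Section~\ref{Stwo} is a
form of the shadow principle of de~Boor and Pinkus~\cite{dBP}. The
reduction to vertices with alternating signs, in
Lemma~\ref{Lbasic}(2), is the familiar mechanism of vertex tests such as
those in \cite{G96,CKK}.

\section{The proofs}

\subsection{Minimal minors of the wrong sign}\label{Smin}

Fix a signature $\epsilon$, set $\epsilon_0 := 1$, and write $SR_k$ for
$SR_k(\epsilon)$. For a matrix $X$ and index sets $I,J$ of equal size,
put
\[
[I|J] = [I|J]_X := \epsilon_{|I|} \det X_{I \times J}, \qquad
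[\emptyset|\emptyset] := 1.
\]
We abbreviate $K \cup \{s\}$ to $Ks$; this notation presumes $s \notin
K$.

Throughout this subsection, $r \geq 2$ and $\epsilon_r = \epsilon_{r-2}$.
We use two standard identities (see \cite[Chapter~1]{Pinkus}). If $|K| =
|L| = r-2$, $s<s'$ and $t<t'$, then Sylvester's identity reads
\begin{equation}\label{Esyl}
[K|L] \, [Kss'|Ltt'] = [Ks|Lt] \, [Ks'|Lt'] - [Ks|Lt'] \, [Ks'|Lt].
\end{equation}
If $|K| = r-2$, $s<s'<s''$, $|J| = r$, and $L \subset J$ has $r-1$
elements, then
\begin{equation}\label{Eplu}
[Kss''|J] \, [Ks'|L] = [Kss'|J] \, [Ks''|L] + [Ks's''|J] \, [Ks|L].
\end{equation}
We also use the \textit{bordering rule}: if $[K|L] \neq 0$, then a
submatrix containing $X_{K \times L}$ has rank $|K|$ if and only if all
of its minors $[Ks|Lt]$ vanish.

Given $I = \{ i_1 < \cdots < i_r \}$ and $J = \{ j_1 < \cdots < j_r \}$,
the following notation is used in the rest of the paper:
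\begin{gather*}
I^\circ := I \setminus \{ i_1, i_r \}, \qquad
J^\circ := J \setminus \{ j_1, j_r \}, \\
P := \{ s : i_1 \leq s \leq i_r \}, \qquad
R := \{ s : i_1 < s < i_r \}, \qquad
Q := \{ t : j_1 < t < j_r \}, \\
S_{st} := [I^\circ s | J^\circ t], \qquad
N_{pq} := [I \setminus \{ i_p \} \, | \, J \setminus \{ j_q \}], \\
\alpha := S_{i_1 j_1} = N_{rr}, \qquad
\beta := S_{i_1 j_r} = N_{r1}, \qquad
\gamma := S_{i_r j_1} = N_{1r}.
\end{gather*}

\begin{lemma}\label{Lcof}
Suppose $X$ is $SR_{r-1}$ and $[I|J] < 0$, where $|I| = |J| = r$.
\begin{enumerate}
\item The numbers $\beta$, $\gamma$ and $[I^\circ|J^\circ]$ are positive.
\item Suppose also that $\alpha > 0$ or that $\epsilon = (1,1,\dots)$.
Then $N_{pr} > 0$ and $N_{rp} > 0$ for all $p<r$. Moreover,
\begin{equation}\label{Edag}
\begin{gathered}
\text{neither the row space of } X_{I^\circ \times J}
\text{ nor the column space of } X_{I \times J^\circ} \\
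\text{contains a coordinate vector.}
\end{gathered}
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
The matrix $N = (N_{pq})$ is entrywise non-negative. It is invertible,
being the transposed adjugate of $X_{I \times J}$ up to the signs of its
rows and columns. For $p<p'$ and $q<q'$, \eqref{Esyl} gives
\begin{equation}\label{EN}
N_{pq} N_{p'q'} - N_{pq'} N_{p'q} = [I|J] \cdot
[I \setminus \{ i_p, i_{p'} \} \, | \, J \setminus \{ j_q, j_{q'} \}]
\leq 0.
\end{equation}
If $N_{1r} = 0$, choose $q<r$ and $p>1$ with $N_{1q}, N_{pr} > 0$. Then
$N_{1q} N_{pr} > N_{1r} N_{pq}$, contrary to~\eqref{EN}. Thus $\gamma >
0$, and likewise $\beta > 0$.

We prove~(2) next. Suppose $N_{pr} = 0$ for some $p<r$. Then $p>1$, and
$N_{pq} > 0$ for some $q<r$. By~\eqref{EN}, $N_{pq} N_{rr} \leq N_{pr}
N_{rq} = 0$, so $\alpha = N_{rr} = 0$. Hence we are in the case $\epsilon
= (1,1,\dots)$. For any $q<q'<r$, the minor of $N$ with rows $1,p,r$ and
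columns $q,q',r$ equals $N_{1r} (N_{pq} N_{rq'} - N_{pq'} N_{rq})$. By
Jacobi's formula for the minors of an adjugate, it is also $[I|J]^2$
times a minor of $X$ of size $r-3$, so it is non-negative. Together
with~\eqref{EN}, this shows that rows $p$ and $r$ of $N$ are dependent,
which is false. So $N_{pr} > 0$, and likewise $N_{rp} > 0$.

The rows of $X_{I^\circ \times J}$ are orthogonal to the first and last
columns of $\adj X_{I \times J}$. The $q$th entries of these columns are
$\pm N_{1q}$ and $\pm N_{rq}$, which are not both zero. Hence $e_q$ is
not in the row space. Transposing gives the rest of~\eqref{Edag}.

Finally, suppose $[I^\circ|J^\circ] = 0$. Then $N_{11} N_{rr} = N_{1r}
N_{r1} > 0$, so by~(2) the last row and column of $N$ are positive.
Rescale the rows and columns of $N$ by positive numbers so that its last
row and column consist of ones. Then $N_{11} = 1$, and the inequalities
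in~\eqref{EN} show that the entries are non-decreasing along each row and
column. So all entries equal $1$, contradicting invertibility.
\end{proof}

Suppose $X \in \R^{m \times n}$ is $SR_{r-1}$ but not $SR_r$. Among the
pairs $(I,J)$ of size $r$ with $[I|J] < 0$, call \textit{minimal} those
for which $(i_r - i_1, \, j_r - j_1)$ is lexicographically least. The
next lemma says that a minimal pair is contiguous up to linear
dependence. It underlies Theorems~\ref{TA}, \ref{TB} and~\ref{TC}.

\begin{lemma}\label{Lmin}
Let $(I,J)$ be a minimal pair for $X$.
\begin{enumerate}
\item $\rk X_{R \times \ang{n}} = \rk X_{P \times Q} = r-2$.
\item If $K \subseteq R$ indexes a basis of the rows of $X_{R \times
\ang{n}}$, and $L \subseteq Q$ indexes a basis of the columns of $X_{P
\times Q}$, then $[K i_1 i_r | L j_1 j_r] < 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s \in R \setminus I$. By minimality, $[I^\circ i_1 s | J']$ and
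$[I^\circ s i_r | J']$ are non-negative for every column set $J'$ of size
$r$. Apply~\eqref{Eplu} to $K = I^\circ$ and $i_1 < s < i_r$. Its right
side is non-negative and $[I|J] < 0$, so $[I^\circ s | L] = 0$ for all $L
\subset J$ of size $r-1$. In particular $S_{s j_1} = S_{s j_r} = 0$. Now
let $t \notin J$. By~\eqref{Esyl},
\begin{align*}
0 \leq [I^\circ|J^\circ] \, [I^\circ i_1 s | J^\circ t j_r] &= -\beta
S_{st} \qquad \text{if } t < j_r, \\
0 \leq [I^\circ|J^\circ] \, [I^\circ s i_r | J^\circ j_1 t] &= -\gamma
S_{st} \qquad \text{if } t > j_1.
\end{align*}
Hence $S_{st} = 0$ by Lemma~\ref{Lcof}(1), and the bordering rule gives
$\rk X_{R \times \ang{n}} = r-2$.

Next let $t \in Q \setminus J$. By minimality, $[I|J^\circ j_1 t]$ and
$[I|J^\circ t j_r]$ are non-negative, so the transpose of~\eqref{Eplu}
gives $S_{i_1 t} = S_{i_r t} = 0$. Thus $S_{st} = 0$ for all $s \in P
\setminus I^\circ$, and $\rk X_{P \times Q} = r-2$.

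For~(2), write $X_{K \times \ang{n}} = E X_{I^\circ \times \ang{n}}$ and
$X_{P \times L} = X_{P \times J^\circ} E'$ with $E, E'$ invertible, and
let $c := \det E \det E'$. Then $0 \leq [K|L] = c \, [I^\circ|J^\circ]$,
so $c>0$. Therefore $[K i_1 i_r | L j_1 j_r] = c \, [I|J] < 0$.
\end{proof}

\subsection{The sign non-reversal characterization of total
non-negativity}

The proof of Theorem~\ref{TA} uses three known results.

\begin{theorem}[Gale--Nikaido \cite{GN}]\label{Tgn}
The principal minors of a real square matrix are all positive if and only
if it has the sign non-reversal property at every nonzero vector.
\end{theorem}

\begin{theorem}[Fekete \cite{FP}, Schoenberg \cite{S55}]\label{Tfekete}
A matrix whose contiguous minors of size at most $k$ are positive is
$TP_k$.
\end{theorem}

\begin{theorem}\label{Tgp}
Let $H$ be an invertible real matrix.
\begin{enumerate}
\item \textup{(Karlin \cite{K68})} If $H$ is $TN$, then its principal
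minors are positive.
\item \textup{(Gasca--Pe\~na \cite{GP}; see \cite[Theorem~29]{FZ})}
Suppose that for every $l$, the leading principal $l \times l$ minor of
$H$ is positive, and all $l \times l$ minors within the first $l$ rows or
within the first $l$ columns are non-negative. Then $H$ is $TN$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{TA}]
Theorems~\ref{Tgp}(1) and~\ref{Tgn} give $(1) \implies (2)$, and $(2)
\implies (3)$ holds because greedy submatrices are invertible.

Let $H'$ denote a square matrix $H$ with its first row and column
deleted. Since $H x^H = (\det H) e_1$, sign non-reversal at $x^H$ means
that
\begin{equation}\label{Etest}
\det H \cdot \det H' > 0.
\end{equation}
Assume~(3). We show that every $A^{ij}$ is $TN_k$, by downward induction
on $i+j$. So suppose that $A^{i+1,j}$ and $A^{i,j+1}$ are $TN_k$ or
empty, and that $X := A^{ij} \neq 0$. Put $H := H_{ij}$.

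First, $H$ is $TN$. Indeed, a minor of $H$ that avoids its first row or
its first column is non-negative by induction. By~\eqref{Etest}, $H'$ is
then an invertible $TN$ matrix, and $\det H > 0$. The principal minors of
$H'$ are positive by Theorem~\ref{Tgp}(1). Now apply Theorem~\ref{Tgp}(2)
to $H$ with the order of both its rows and its columns reversed.

Suppose $X$ is not $TN_k$, and let $r \leq k$ be the least size of a
negative minor. By induction, every negative minor of this size uses the
first row and the first column of $X$. If $r=1$, then $a_{ij} < 0$ is an
entry of $H$, which is impossible. If $r \geq 2$, take a minimal pair
$(I,J)$ for $X$, with $\epsilon = (1,1,\dots)$. The size $\ell$ of $H$ is
at least $r$. By Lemma~\ref{Lmin}(1), the rows $i_1, i_r$ are independent
modulo the rows in $R$. So the first $r$ rows kept by the scan form a set
$I' = K i_1 i_r$, with $K$ as in Lemma~\ref{Lmin}(2). These rows span all
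rows in $P$. Hence, for the same reason, scanning the columns of the rows
$I'$ yields a set $J' = L j_1 j_r$, with $L$ as in Lemma~\ref{Lmin}(2). A
column that is outside the span of the earlier columns on the rows $I'$
remains so on all $\ell$ kept rows. Thus $X_{I' \times J'}$ is a
submatrix of $H$. Its determinant is negative, a contradiction. This
proves $(3) \implies (1)$.

To see that no position can be omitted, choose the entries of a matrix
one at a time, in reverse lexicographic order, keeping all minors
nonzero. When $a_{ij}$ is chosen, every minor with top left position
$(i,j)$ is an affine function of $a_{ij}$ with nonzero slope. Take
$|a_{ij}|$ large. Then these minors are nonzero, $H_{ij}$ is contiguous,
and it satisfies~\eqref{Etest} if and only if $a_{ij} > 0$. So we can
make any one test fail while all the others hold.

Finally, a $TP_k$ matrix passes the contiguous tests in the last
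assertion, by~\eqref{Etest}. Conversely, if these contiguous submatrices
pass, then they are invertible, so they are the greedy submatrices and
$A$ is $TN_k$. Every contiguous square submatrix of size at most $k$ is a
principal submatrix of one of them. Hence $A$ is $TP_k$ by
Theorems~\ref{Tgp}(1) and~\ref{Tfekete}.
\end{proof}

\subsection{Three test matrices for the sign regularity of an interval
hull}

Fix $A,B$, with hull $\hull := \hull(A,B)$ and pattern $G$.

\begin{defn}
Let $(I,J)$ be a pair of index sets of size $r \geq 2$.
\begin{enumerate}
\item A matrix $C \in \hull$ is \textit{generic} if it has the same
vanishing minors as $G$.
\item A sign matrix $T$ \textit{alternates on} $(I,J)$ if $(-1)^{p+q}
t_{i_p j_q}$ has the same value at all free positions $(i_p,j_q) \in I
\times J$.
\item The pair $(I,J)$ is \textit{tight} if $[I|J]_G \neq 0$, the rows of
$G$ from $i_1$ to $i_r$ have rank $r$, and the columns of $G$ from $j_1$
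to $j_r$ have rank $r$.
\item The pair $(I,J)$ is an \textit{obstruction} if one can write $I =
Kss'$ and $J = Ltt'$, with $s<s'$ and $t<t'$, so that
\[
[Ks|Lt]_G \, [Ks'|Lt']_G = 0, \qquad [Ks|Lt']_G \, [Ks'|Lt]_G \neq 0.
\]
\end{enumerate}
\end{defn}

Generic matrices are dense in $\hull$, since finitely many nonzero
polynomials in the free entries are required not to vanish. So if $\hull$
is not $SR_r$, then some generic $C \in \hull$ is not $SR_r$.

\begin{lemma}\label{Lbasic}
Suppose $r \geq 2$ and $\hull$ is $SR_{r-1}$.
\begin{enumerate}
\item If $|K| = |L| < r$ and $[K|L]_G \neq 0$, then $[K|L]_M > 0$.
\item If $T$ alternates on a pair $(I,J)$ of size $r$, then the minimum
of $[I|J]$ over $\hull$ is attained at $C_T$ or at $C_{-T}$.
\item If $\epsilon_r = \epsilon_{r-2}$ and $(I,J)$ is an obstruction of
size $r$, then $[I|J]_M < 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
A minor is affine in each entry. So its value at $M$ is the average of
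its values at the vertices of $\hull$, and if these all vanish then it
vanishes for $G$. This gives~(1). The derivative of $[I|J]$ with respect
to the entry $(i_p,j_q)$ is $\epsilon_r \epsilon_{r-1} (-1)^{p+q}
N_{pq}$, and $N_{pq} \geq 0$ on all of $\hull$. This gives~(2).
Part~(3) follows from~(1) and~\eqref{Esyl}.
\end{proof}

We also need the following observation about a submatrix $Y$ of a generic
matrix:
\begin{equation}\label{Efree}
\begin{gathered}
\text{if $(s,t)$ is a free position of $Y$, then $e_s$ is in the column
space of $Y$,} \\
\text{or $e_t$ is in the row space of $Y$.}
\end{gathered}
\end{equation}
Indeed, if $e_t$ is not in the row space, choose $x \in \ker Y$ with $x_t
= 1$. Then $(Y + e_s e_t^T) x = e_s$, so the column space of $Y + e_s
e_t^T$ contains $e_s$ and the columns of $Y$. By genericity its dimension
is at most $\rk Y$, and~\eqref{Efree} follows.

The next lemma explains the definition of $Z$.

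\begin{lemma}\label{Lsign}
Let $r \geq 2$ and $\epsilon_r = \epsilon_{r-2}$. Suppose $C \in \hull$
is generic and $SR_{r-1}$, and has a minimal pair $(I,J)$ of size $r$
that satisfies~\eqref{Edag}.
\begin{enumerate}
\item Every free row in $P$ belongs to $I$, and $(-1)^p z_{i_p}$ has the
same value for all free rows $i_p \in I$.
\item If also $\rk C_{\ang{m} \times Q} = r-2$, then $(I,J)$ is tight and
$Z$ alternates on it.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y := C_{R \times \ang{n}}$. By Lemmas~\ref{Lcof} and~\ref{Lmin}, the
rows $I^\circ$ are a basis of its row space, and restriction to the
columns $J$ is injective on this space. So by~\eqref{Edag} the row space
contains no coordinate vector. Let $s \in R$ be a free row.
By~\eqref{Efree}, $e_s$ is in the column space of $Y$. In other words, no
linear relation among the rows of $Y$ involves row $s$. In particular $s
\in I^\circ$.

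We claim that no minimal dependent set of rows of $Y$ has elements on
both sides of $s$. Otherwise, write such a set as $Kuv$, where $u<s<v$
and no element of $K$ lies between $u$ and $v$. Modulo the rows in $K$,
row $v$ is $\lambda$ times row $u$, for some $\lambda \neq 0$. Hence, for
all column sets $L, L'$ of the appropriate sizes,
\[
[Kv|L] = \lambda \, [Ku|L], \qquad [Ksv|L'] = -\lambda \, [Kus|L'].
\]
The rows $Kus$ are independent, so there are at most $r-2$ of them, and
$L,L'$ can be chosen to make these minors nonzero. As $C$ is $SR_{r-1}$,
we get both $\lambda > 0$ and $\lambda < 0$. This proves the claim.

It follows that the row space of $Y$ is the direct sum of the spans of
the individual free rows in $R$ and the spans of the maximal runs of
consecutive fixed rows in $R$. So the basis $I^\circ$ contains exactly
$d$ rows from a run of rank $d$. If $i_p < i_{p'}$ are consecutive free
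rows in $P$, and the rows between them have rank $d$, then $p' - p = 1 +
d$. By Definition~\ref{Dhull}, this proves~(1).

Under the hypothesis of~(2), the same argument applies to the columns of
$C_{\ang{m} \times Q}$. So $(-1)^q z'_{j_q}$ is constant over the free
columns $j_q \in J$, and $Z$ alternates on $(I,J)$. The pair is tight
because $C$ is generic and $\rk C_{R \times \ang{n}} = \rk C_{\ang{m}
\times Q} = r-2$.
\end{proof}

\begin{prop}\label{Ptight}
Let $r \geq 2$ and $\epsilon_r = \epsilon_{r-2}$. Suppose $\hull$ is
$SR_{r-1}$ but not $SR_r$, and there is no obstruction of size $r$. Then
there is a tight pair $(I,J)$ of size $r$, on which $Z$ alternates, such
that $[I|J]_C < 0$ for some $C \in \hull$.
\end{prop}

\begin{proof}
Choose a generic $C$ that is not $SR_r$, and a minimal pair $(I,J)$ for
it. All minors below are those of $C$. Since $\beta \gamma > 0$ and
$(I,J)$ is not an obstruction, $\alpha > 0$. Thus~\eqref{Edag} holds. By
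Lemma~\ref{Lsign}(2) and the bordering rule, it remains to show that
$S_{st} = 0$ for all $t \in Q \setminus J$ and $s \notin I^\circ$.

For $s \in P$ this is Lemma~\ref{Lmin}(1). Suppose $S_{st} \neq 0$. If $s
< i_1$, then $S_{s j_1} S_{i_r t} = 0 \neq S_{st} \gamma$, so $(I^\circ s
i_r, J^\circ j_1 t)$ is an obstruction. If $s > i_r$, then $S_{i_1 t}
S_{s j_r} = 0 \neq \beta S_{st}$, so $(I^\circ i_1 s, J^\circ t j_r)$ is
an obstruction. Both are excluded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TB}]
The three matrices lie in $\hull$, which gives one implication. Suppose
they are $SR_k$ but $\hull$ is not, and let $r \leq k$ be least such that
$\hull$ is not $SR_r$. Both endpoints of every entry occur in $C_{\pm
Z}$, so $r \geq 2$.

Reversing the order of the columns multiplies each $\epsilon_l$ by
$(-1)^{l(l-1)/2}$, and so changes the sign of $\epsilon_r
\epsilon_{r-2}$. It carries the three test matrices to those of the
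reversed hull, since the recursion defining $z'$ on the free columns is
symmetric. So we may assume $\epsilon_r = \epsilon_{r-2}$. As $M$ is
$SR_r$, Lemma~\ref{Lbasic}(3) shows that there is no obstruction of size
$r$. By Proposition~\ref{Ptight} and Lemma~\ref{Lbasic}(2), one of
$C_{\pm Z}$ is not $SR_r$, a contradiction.
\end{proof}

\subsection{Two test matrices for the total non-negativity of an interval
hull}\label{Stwo}

In this subsection $\epsilon = (1,1,\dots)$. The midpoint was used above
only to rule out obstructions. We now show that when $C_{\pm Z}$ fail to
do so, a single change of sign is enough.

\begin{defn}\label{Dexc}
Let $\rho$ be the least size of an obstruction, with $\rho := \infty$ if
there is none. A free position $\pi$ is \textit{exceptional} if:
\begin{enumerate}
\item[(E1)] the matrix obtained from $Z$ by changing the sign at $\pi$
alternates on some obstruction of size $\rho$; and
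\item[(E2)] whenever $(I',J')$ is a tight pair of size less than $\rho$
and $\pi \in I' \times J'$, there is no other free position in $I' \times
J'$.
\end{enumerate}
If there is no exceptional position, let $\sigma := Z$. Otherwise, obtain
$\sigma$ from $Z$ by changing the sign at the lexicographically first
exceptional position. Note that $\sigma$ depends only on $G$.
\end{defn}

We use the following consequence of~\eqref{Esyl} repeatedly. In a
$TN_{l+2}$ matrix, if $|K| = |L| = l$, $s<s'$ and $t<t'$, then
\begin{equation}\label{Ezero}
[Ks|Lt] \, [Ks'|Lt'] = 0 \quad \implies \quad [Ks|Lt'] \, [Ks'|Lt] = 0.
\end{equation}

\begin{prop}\label{Pexc}
Let $r := \rho < \infty$. If $\hull$ is $TN_{r-1}$ and both $C_{\pm Z}$
are $TN_r$, then there is an exceptional position.
\end{prop}

\begin{proof}
By Lemma~\ref{Lbasic}, $\hull$ is not $TN_r$, and $Z$ alternates on no
pair of size $r$ whose minor is negative somewhere on $\hull$. In
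particular, $Z$ alternates on no obstruction of size $r$.

If $r=2$, then (E2) is vacuous. An obstruction of size $2$ contains a
fixed zero, so it has at most three free positions. One change of sign
therefore makes $Z$ alternate on it, as required.

Now let $r \geq 3$. Choose a generic $C$ that is not $TN_r$, and a
minimal pair $(I,J)$ for it. By Lemma~\ref{Lcof}(2), \eqref{Edag} holds.
Since $Z$ does not alternate on $(I,J)$, Lemma~\ref{Lsign}(2) shows that
$\rk C_{\ang{m} \times Q} > r-2$. So there are $t \in Q \setminus J$ and
$s \notin P$ with $S_{st}(C) > 0$. Reversing the order of both the rows
and the columns preserves the hypotheses, the conclusion, and minimality.
So we may assume $s < i_1$. We show that
\[
\pi := (i_r, j_1)
\]
is exceptional.\smallskip

\noindent \textit{Step 1: All positions in $P \times Q$ are fixed.}
In this step all minors are those of $C$. Column $t$ of $C_{P \times Q}$
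is a unique linear combination of the columns $J^\circ$. Let $L \subseteq
J^\circ$ index the nonzero coefficients. We claim that $L = J^\circ$.

If not, then $|L| + 2 \leq r-1$. Choose $K \subset I^\circ$ with $[K|L] >
0$. The columns $Lt$ are dependent on the rows $P$, so $[Ks'|Lt] = 0$ for
all $s' \in P \setminus K$. They are independent on the rows $I^\circ s$,
so $[Ks|Lt] \neq 0$ by the bordering rule. Applying~\eqref{Ezero} with
$s<s'$ and $j_1 < t$ gives $[Ks'|Lj_1] = 0$ for all $s' \in P \setminus
K$. Then the columns $Lj_1$ are dependent on the rows $P$, contradicting
$[I|J] \neq 0$.

Thus $L = J^\circ$, and every column of $C_{P \times Q}$ is a combination
of the others. So the row space of $C_{P \times Q}$ contains no
coordinate vector. Its column space is spanned by the columns $J^\circ$,
and restriction to the rows $I$ is injective on it. By~\eqref{Edag}, it
contains no coordinate vector either. Step~1 now follows
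from~\eqref{Efree}. We note also that, since $L \neq \emptyset$, each
column in $J^\circ t$ is nonzero on $P$.\smallskip

\noindent \textit{Step 2: The position $\pi$ is the only free position in
$P \times (Q \cup \{ j_1 \})$, and it satisfies (E1).}
By Step~1, the minors $S_{st}, \alpha, \beta, \gamma$ are affine
functions on $\hull$. Moreover, $[I^\circ|J^\circ]$ is a positive
constant, and $S_{s't'} = 0$ on $\hull$ for $s' \in P \setminus I^\circ$
and $t' \in Q \setminus J$. By Lemmas~\ref{Lcof}(1) and~\ref{Lbasic}(1),
the minors $S_{st}, \beta, \gamma$ are positive at $M$. As $M$ is the
average of $C_Z$ and $C_{-Z}$, we can name these matrices $U$ and $V$ so
that $S_{st}(U) > 0$. Applying~\eqref{Ezero} to the $TN_r$ matrix $U$,
with $s<s'$ and $j<t$, gives
\begin{equation}\label{Eleft}
S_{s'j}(U) = 0 \qquad \text{for all } s' \in P \setminus I^\circ, \ j
\leq j_1.
\end{equation}
In particular $\alpha(U) = \gamma(U) = 0$, and so $\gamma(V) = 2
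\gamma(M) > 0$.

By Lemma~\ref{Lsign}(1), there is a sign $\theta$ with $(V-U)_{i_p j_1} =
\theta (-1)^p d_p$ for all $p$, where $d_p > 0$ if $(i_p,j_1)$ is free,
and $d_p = 0$ otherwise. Expanding along column $j_1$,
\[
\alpha(V) = -\theta \sum_{p<r} \alpha_p d_p, \qquad
\gamma(V) = \theta \sum_{p>1} \gamma_p d_p,
\]
where $\alpha_p := [I \setminus \{ i_p, i_r \} \, | \, J^\circ]$ and
$\gamma_p := [I \setminus \{ i_1, i_p \} \, | \, J^\circ]$ are
non-negative constants. Hence $\theta = 1$ and $\alpha(V) = 0$. So
$\alpha(M) = 0$, and $\alpha$ vanishes for $G$ by Lemma~\ref{Lbasic}(1).
Therefore $(I,J)$ is an obstruction.

For the matrix $C$ we now have $N_{rr} = 0$, so~\eqref{EN} gives $[I|J]
\, \alpha_p = -N_{pr} N_{r1}$ for $p<r$. By Lemma~\ref{Lcof}, $\alpha_p >
0$ for all $p<r$. Since $\alpha(V) = 0 < \gamma(V)$, it follows that $d_1
= \cdots = d_{r-1} = 0$ and $d_r > 0$. The rows in $P \setminus I$ are
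fixed, by Lemma~\ref{Lsign}(1). So $\pi$ is the only free position in $P
\times (Q \cup \{ j_1 \})$.

All other free positions of $I \times J$ thus lie in column $j_r$, and
$(-1)^{p+r} z_{i_p} z'_{j_r}$ is constant over them by
Lemma~\ref{Lsign}(1). As $Z$ does not alternate on $(I,J)$, it does so
after the sign at $\pi$ is changed. This is~(E1).\smallskip

\noindent \textit{Step 3: Let $t^* := \max (J^\circ t)$. Then $G$
vanishes at $(i,j)$ if $i > i_1$ and $j < j_1$, and also if $i > i_r$ and
$j < t^*$.}
Since $\alpha(V) = 0 < \gamma(V)$, \eqref{Ezero} gives $\beta(V) = 0$.
Hence $\beta(U) > 0$. Let $j < j_r$ with $j \notin J^\circ$. Then $S_{i_1
j}(U) = 0$, by~\eqref{Eleft} if $j \leq j_1$ and by the start of Step~2
if $j \in Q$. For $i > i_r$, we apply~\eqref{Ezero} with $i_1 < i$ and $j
< j_r$, and obtain $S_{ij}(U) = 0$. By the bordering rule, the submatrix
$Y$ of $U$ with rows $\geq i_1$ and columns $< j_r$ has rank $r-2$.

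Let $U' \in \hull$ be obtained from $U$ by moving the entry at $\pi$ to
its other endpoint, that is, by adding $(-1)^r d_r$. Suppose a column $j
< j_1$ of $Y$ is nonzero. Extend it by $r-3$ columns from $J^\circ$ to a
basis $L$ of the columns of $Y$. A basis of rows and a basis of columns
meet in an invertible submatrix, so $[I^\circ|L]_U > 0$. The minor
$[I^\circ i_r | L j_1]$ vanishes at $U$, and has $\pi$ in its $(r-1)$th
row and second column. Hence
\[
[I^\circ i_r | L j_1]_{U'} = -d_r \, [I^\circ|L]_U < 0,
\]
which is impossible as $\hull$ is $TN_{r-1}$. Similarly, suppose a row $i
> i_r$ of $Y$ is nonzero. Extend it by $r-3$ rows from $I^\circ$ to a
basis $K$ of the rows of $Y$. The minor $[K i_r | J^\circ j_1]$ has $\pi$
in its $(r-2)$th row and first column, so its value at $U'$ is $-d_r \,
[K|J^\circ]_U < 0$. This is impossible too. Thus $Y$ vanishes in all
columns $< j_1$ and in all rows $> i_r$.

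It remains to see that the positions $(i,j)$ in the claim are fixed. If
one of them is free, then we may replace the zero entry of $U$ there by a
positive number, without leaving $\hull$. Suppose $i > i_1$ and $j <
j_1$. Since $\alpha_2 > 0$, there is $j' \in J^\circ$ with $u_{i_1 j'} >
0$. As $u_{i_1 j} = 0$, the new matrix has a negative minor in rows $i_1,
i$ and columns $j, j'$. Suppose instead that $i > i_r$ and $j < t^*$. By
Step~1, there is $i' \in P$ with $u_{i' t^*} > 0$. As $u_{i t^*} = 0$,
the new matrix has a negative minor in rows $i', i$ and columns $j, t^*$.
Both cases contradict that $\hull$ is $TN_2$.\smallskip

\noindent \textit{Step 4: The position $\pi$ satisfies (E2).}
Let $(I',J')$ be tight of size less than $r$, with $i_r \in I'$ and $j_1
\in J'$. The $r$ rows $I$ of $G$ are independent, so tightness forces
$\min I' > i_1$. Since $G_{I' \times J'}$ has no zero column, Step~3
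gives $\min J' = j_1$.

The $r$ columns $J^\circ j_1 t$ of $C$, and hence of $G$, are also
independent. Indeed, restriction to the rows $P$ shows that no relation
among them involves column $j_1$, and the others are independent because
$S_{st}(C) \neq 0$. So tightness forces $\max J' < t^*$. Since $G_{I'
\times J'}$ has no zero row, Step~3 gives $\max I' = i_r$. Thus $I'
\times J' \subseteq P \times (Q \cup \{ j_1 \})$, and (E2) follows from
Step~2.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TC}]
Let $\sigma$ be as in Definition~\ref{Dexc}. One implication is clear.
Suppose $C_{\pm \sigma}$ are $TN_k$ but $\hull$ is not, and let $r \leq
k$ be least such that $\hull$ is not $TN_r$. As before, $r \geq 2$. By
Lemma~\ref{Lbasic}(3), $r \leq \rho$.

If $r < \rho$, take the tight pair given by Proposition~\ref{Ptight}. The
matrix $Z$ alternates on it, and by~(E2) so does $\sigma$. By
Lemma~\ref{Lbasic}(2), one of $C_{\pm \sigma}$ is not $TN_r$, a
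contradiction.

So $r = \rho$. There must be an exceptional position, for otherwise
$\sigma = Z$ and Proposition~\ref{Pexc} would produce one. By~(E1),
$\sigma$ alternates on an obstruction of size $r$. Parts~(2) and~(3) of
Lemma~\ref{Lbasic} again show that one of $C_{\pm \sigma}$ is not $TN_r$.
\end{proof}

\subsection{Lower bounds for test sets}

Write $\Sigma_r := ((-1)^{p+q})_{p,q=1}^r$. All three parts of
Theorem~\ref{TD} rest on one lemma.

\begin{lemma}\label{Lforce}
Let $\mathcal{T}$ be a test set for $G$ and $\epsilon$, where $\epsilon_1
= \cdots = \epsilon_r = 1$. Let $I \times J$ be an $r \times r$ block of
free positions. Suppose a real matrix $X$ agrees with $G$ at the fixed
positions, that $[I|J]_X = 0$, and that every other minor of size at most
$r$ which is nonzero for $G$ is positive for $X$. Then $T_{I \times J} =
-\Sigma_r$ for some $T \in \mathcal{T}$.
\end{lemma}

\begin{proof}
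The minors $N_{pq}$ of $X_{I \times J}$ are positive. Let $W$ be their
sum, and set
\[
f(T) := \sum_{p,q} (-1)^{p+q} N_{pq} \, t_{i_p j_q}.
\]
Then $f(T) \geq -W$, with equality exactly when $T_{I \times J} =
-\Sigma_r$. If the lemma fails, choose $\tau < 1$ with $f(T) > -\tau W$
for all $T \in \mathcal{T}$. Consider the hull with pattern $G$ whose
free intervals have radius $h>0$, and whose midpoint is $X$ with $h \tau
\Sigma_r$ added to the block $I \times J$. For this hull,
\[
[I|J]_{C_T} = h \, (\tau W + f(T)) + O(h^2).
\]
For small $h$ this is positive when $T \in \mathcal{T}$, and negative
when $T_{I \times J} = -\Sigma_r$, while all other minors of size at most
$r$ are non-negative on the hull. So $\mathcal{T}$ fails for $k=r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TD}]
Call $G$ a \textit{staircase} if its fixed entries are zero, and the free
positions in each row form an interval whose two endpoints are
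non-decreasing from row to row. Consider a contiguous $2 \times 2$ block
of free positions in a staircase, with top left position $(a,b)$. At the
free positions, put $x_{ij} := 2^{ij-1}$ if $i>a$ and $j>b$, and $x_{ij}
:= 2^{ij}$ otherwise. Then the given block is singular, and every other
$2 \times 2$ submatrix with four free positions has positive determinant.
Any remaining $2 \times 2$ submatrix has a fixed zero on its
antidiagonal. So Lemma~\ref{Lforce} applies, and some $T \in \mathcal{T}$
equals $-\Sigma_2$ on the block. Two such blocks that share two positions
require different elements of $\mathcal{T}$. This proves~(1).

For~(2), let $G$ be the staircase whose free positions are those of the
nonzero entries of
\[
X_0 := \begin{pmatrix}
\lambda & \lambda & 1 & 1 & 0 & 0 \\
1 & 1 & 1 & 2 & 0 & 0 \\
0 & 0 & 1 & 3 & 0 & 0 \\
0 & 0 & 1 & 4 & 0 & 0 \\
0 & 0 & 1 & 5 & 0 & 0 \\
0 & 0 & 1 & 6 & 1 & 1 \\
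0 & 0 & 1 & 7 & \lambda & \lambda
\end{pmatrix}, \qquad \lambda > 0.
\]
Suppose $|\mathcal{T}| \leq 2$. Consider the ten blocks with top left
positions
\[
(1,1), \ (1,2), \ (1,3), \ (2,3), \ (3,3), \ (4,3), \ (5,3), \ (6,3), \
(6,4), \ (6,5).
\]
Successive blocks require different elements of $\mathcal{T}$. So one
element equals $-\Sigma_2$ on the first block, and the other equals
$-\Sigma_2$ on the last. Let $D_1$ and $D_2$ denote the determinants of
these two blocks.

Call a minor \textit{simple} if it uses at most one of the columns $1,2$
and at most one of the columns $5,6$. A simple minor of $X_0$ either has
a column of fixed zeros, or is a polynomial in $\lambda$ whose leading
coefficient is a (possibly empty) minor of the two middle columns. These
columns form a $TP$ matrix, so we can fix $\lambda$ large enough that all
simple minors of the second kind are positive. For any matrix with the
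zero entries of $G$, a minor that is not simple is either zero, or is
$D_1$, $D_2$ or $D_1 D_2$ times a (possibly empty) simple minor.

Take the hull whose free intervals have small radius $h$, and whose
midpoint $M$ is $X_0$ with $h \Sigma_2$ added to the first and last
blocks. Then $D_1, D_2 \geq 0$ on the hull, so the hull is $TN$. For each
$T \in \mathcal{T}$ we have $D_1 D_2 = 0$ at $C_T$, so all $6 \times 6$
minors of $C_T$ vanish and $C_T$ is $SR_6(\epsilon)$. But $D_1 D_2 > 0$
at $M$, so deleting the fifth row of $M$ leaves a positive determinant.
Thus $M$ is not $SR_6(\epsilon)$, and $\mathcal{T}$ is not a test set.

For~(3), let $l := \lfloor n/3 \rfloor$, $r := 2l$ and $I := \ang{r}$.
Form $J$ by choosing, for each $a \in \ang{l}$, one of the pairs $\{
3a-2, 3a-1 \}$ and $\{ 3a-1, 3a \}$. Let $G$ be free on $I \times J$ and
zero elsewhere. Let $X$ vanish outside $I \times J$, and let $X_{I \times
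J}$ be the product of $TP$ matrices of sizes $r \times (r-1)$ and $(r-1)
\times r$. This block is singular, and its proper minors are positive by
the Cauchy--Binet formula. By Lemma~\ref{Lforce}, some $T \in
\mathcal{T}$ has $T_{I \times J} = -\Sigma_r$. Its entry $t_{1,3a-1}$ is
$1$ or $-1$ according as the first or the second pair was chosen for $a$.
So the $2^l$ sets $J$ require distinct elements of $\mathcal{T}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAAG}
M.~Adm, K.~Al Muhtaseb, A.~Abedel Ghani, and J.~Garloff.
Relaxing the nonsingularity assumption for intervals of totally
nonnegative matrices.
\textit{Electron. J. Linear Algebra} 36 (2020), 106--123.

\bibitem{AG13}
M.~Adm and J.~Garloff.
Intervals of totally nonnegative matrices.
\textit{Linear Algebra Appl.} 439 (2013), 3796--3806.

\bibitem{AG16}
M.~Adm and J.~Garloff.
Intervals of special sign regular matrices.
\textit{Linear Multilinear Algebra} 64 (2016), 1424--1444.

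\bibitem{dBP}
C.~de Boor and A.~Pinkus.
The approximation of a totally positive band matrix by a strictly banded
totally positive one.
\textit{Linear Algebra Appl.} 42 (1982), 81--98.

\bibitem{C22}
P.N.~Choudhury.
Characterizing total positivity: single vector tests via linear
complementarity, sign non-reversal, and variation diminution.
\textit{Bull. London Math. Soc.} 54 (2022); arXiv:2103.05624.

\bibitem{C23}
P.N.~Choudhury.
Total negativity: characterizations and single-vector tests.
\textit{Bull. Sci. Math.} (2023); arXiv:2103.13384.

\bibitem{CKK}
P.N.~Choudhury, M.R.~Kannan, and A.~Khare.
Sign non-reversal property for totally non-negative and totally positive
matrices, and testing total positivity of their interval hull.
\textit{Bull. London Math. Soc.} 53 (2021); arXiv:2007.09999.

\bibitem{CY}
P.N.~Choudhury and S.~Yadav.
Sign regular matrices and variation diminution: single-vector tests and
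characterizations, following Schoenberg, Gantmacher--Krein, and Motzkin.
arXiv:2307.11822.

\bibitem{Cryer}
C.W.~Cryer.
Some properties of totally positive matrices.
\textit{Linear Algebra Appl.} 15 (1976), 1--25.

\bibitem{FJ}
S.M.~Fallat and C.R.~Johnson.
\textit{Totally Nonnegative Matrices}.
Princeton University Press, 2011.

\bibitem{FP}
M.~Fekete and G.~P\'olya.
\"Uber ein Problem von Laguerre.
\textit{Rend. Circ. Mat. Palermo} 34 (1912), 89--120.

\bibitem{FZ}
S.~Fomin and A.~Zelevinsky.
Total positivity: tests and parametrizations.
\textit{Math. Intelligencer} 22 (2000), 23--33.

\bibitem{GN}
D.~Gale and H.~Nikaido.
The Jacobian matrix and global univalence of mappings.
\textit{Math. Ann.} 159 (1965), 81--93.

\bibitem{G82}
J.~Garloff.
Criteria for sign regularity of sets of matrices.
\textit{Linear Algebra Appl.} 44 (1982), 153--160.

\bibitem{G96}
J.~Garloff.
Vertex implications for totally nonnegative matrices.
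In \textit{Total Positivity and its Applications}, Kluwer, 1996,
103--107.

\bibitem{GAA}
J.~Garloff, D.~Al-Saafin, and M.~Adm.
Further matrix classes possessing the interval property.
\textit{Reliab. Comput.} 28 (2021), 56--70.

\bibitem{GP}
M.~Gasca and J.M.~Pe\~na.
Total positivity, $QR$ factorization, and Neville elimination.
\textit{SIAM J. Matrix Anal. Appl.} 14 (1993), 1132--1140.

\bibitem{K68}
S.~Karlin.
\textit{Total Positivity}, Vol.~I.
Stanford University Press, 1968.

\bibitem{LL}
S.~Launois and T.H.~Lenagan.
Efficient recognition of totally nonnegative matrix cells.
\textit{Found. Comput. Math.} 14 (2014); arXiv:1207.3613.

\bibitem{Pinkus}
A.~Pinkus.
\textit{Totally Positive Matrices}.
Cambridge University Press, 2010.

\bibitem{S55}
I.J.~Schoenberg.
On the zeros of the generating functions of multiply positive sequences
and functions.
\textit{Ann. of Math.} 62 (1955), 447--471.

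\end{thebibliography}

\end{document}
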